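\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{Two-balanced sequences exist for all letter frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Balanced sequence; discrepancy; chairman assignment; toral translation; natural coding; Voronoi cell}

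\begin{document}

\begin{abstract}
In 2025, L.~Dvo\v{r}\'akov\'a and E.~Pelantov\'a left open whether some vector of letter frequencies is realized by no $2$-balanced sequence. In this article, we show that there is no such vector, whatever the size~$d$ of the alphabet. The constant~$2$ is optimal for $d\ge 3$. Our sequences are produced by an on-line algorithm, which acts as an exchange of $d$ convex polytopes in the Voronoi cell of a quadratic form adapted to the frequencies. They code toral translations and have discrepancy at most $1-2^{1-d}$. Finally, we prove that this bound cannot be lowered below $1-2^{3-d}$, and that $2$-balance is in general incompatible with Tijdeman's optimal discrepancy bound when $d\ge 6$.
\end{abstract}

\maketitle

\section{Introduction}

Every year, one of $d$ states holds the chair of a union, and the $i$-th state is entitled to a share~$\alpha_i$ of the years. Each state wishes to be treated alike in all periods: the number of times it holds the chair during $n$ consecutive years should depend as little as possible on which $n$ years are considered. How small can this variation be made?

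In word combinatorics, this is a question about balance. A sequence $u\in\{1,\dots,d\}^{\N}$ is \emph{$k$-balanced} if the numbers of occurrences of any letter in any two factors of equal length differ by at most~$k$. A \emph{frequency vector} is a vector $\balpha\in(0,1)^d$ whose coordinates sum to~$1$. It is \emph{totally irrational} if these coordinates are linearly independent over~$\Q$. Dvo\v{r}\'akov\'a and Pelantov\'a \cite{DP} define the \emph{balancedness threshold} $BT(d)$ as the least~$k$ such that every frequency vector in dimension~$d$ is the vector of letter frequencies of a $k$-balanced sequence.

Morse and Hedlund \cite{MH} proved that $BT(2)=1$. On larger alphabets, Hubert's description of $1$-balanced sequences \cite{Hub} shows that their frequencies are very special, and it follows that $BT(d)\ge2$ for $d\ge3$; see \cite{DP}. In the other direction, hypercubic billiard sequences are $(d{-}1)$-balanced \cite{Vui}, but those with a totally irrational direction are not $2$-balanced when $d\ge4$ \cite{AV}. Constructions of $2$-balanced sequences on three and four letters are given in \cite{DMP}. The bound $BT(d)\le\lceil\log_2d\rceil$ is proved in \cite{DP}, where it is left open whether $BT(d)\ge3$ for some~$d$.

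A better bound for large~$d$ comes from the chairman assignment problem. Write $|u_{[0,n)}|_i$ for the number of occurrences of~$i$ among the first $n$ letters of~$u$, and define the \emph{discrepancy}
\[
\Delta_{\balpha}(u)=\max_{1\le i\le d}\,\sup_{n\in\N}\big||u_{[0,n)}|_i-n\alpha_i\big|.
\]
By the work of Meijer \cite{Mei} and Tijdeman \cite{Tij},
\[
D_d:=\sup_{\balpha}\inf_u\Delta_{\balpha}(u)=1-\tfrac1{2d-2}.
\]
Sequences with $\Delta_{\balpha}(u)\le D_d$ are called \emph{fairly distributed} in \cite{BCCSY}. They are $3$-balanced by the triangle inequality, a remark that is due to Jost in the setting of just-in-time sequencing; see \cite{Kub}. Altogether, it was known that $BT(3)=BT(4)=2$ and that $BT(d)\in\{2,3\}$ for $d\ge5$.

The aim of this paper is to determine $BT(d)$ for all~$d$. We use the point of view of Berth\'e, Carton, Chevallier, Steiner and Yassawi \cite{BCCSY}. They showed that Tijdeman's algorithm is an exchange of polytopal pieces in a fundamental domain of a torus, on which it acts as a translation~$T_{\balpha}$, and they read the discrepancy off this domain. We go in the opposite direction: we choose the fundamental domain first, so as to control the balance, and we obtain the algorithm from it.

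Our main result is

\begin{theorem}\label{t:main}
Let $d\ge2$. For every frequency vector $\balpha\in(0,1)^d$, there exists a $2$-balanced sequence~$u$ with $\Delta_{\balpha}(u)\le1-2^{1-d}$. In particular,
\[
BT(d)=2\quad\text{for all } d\ge3.
\]
If $\balpha$ is rational, then $u$ is purely periodic, with period the least common denominator of the~$\alpha_i$. If $\balpha$ is totally irrational, then $u$ has the same factors as a natural coding of~$T_{\balpha}$ by $d$ convex polytopes. In this case, the shift generated by~$u$ is minimal and uniquely ergodic, its spectrum is purely discrete, and its factor complexity has order~$n^{d-1}$.
\end{theorem}

Every state thus receives at all times its exact quota, rounded up or down. The discrepancy bound is nevertheless much closer to~$1$ than $D_d$. Our second result shows that this cannot be avoided. Set
\[
D'_d=\sup_{\balpha}\,\inf\{\Delta_{\balpha}(u): u\text{ is $2$-balanced}\}.
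\]

\begin{theorem}\label{t:lower}
For all $d\ge5$,
\[
1-\min\Big\{\frac1{2^{d-3}},\frac1{4d-12}\Big\}\le D'_d\le1-\frac1{2^{d-1}}.
\]
In particular, for each $d\ge6$, there is a frequency vector for which no fairly distributed sequence is $2$-balanced.
\end{theorem}

Hence no algorithm that always achieves Tijdeman's bound can give Theorem~\ref{t:main}. Our algorithm is a greedy one, which chooses at each step the letter minimizing a Euclidean norm of the error vector. Greedy algorithms of this kind are well studied under the name of error diffusion. For acute simplices and totally irrational inputs, their attractors are fundamental domains \cite{ANSTW}; see also \cite{Che} for a Euclidean construction when $d=3$. What is specific to the present paper is the choice of the norm as a function of~$\balpha$. It makes the fundamental domain an explicit Voronoi cell, and it turns $2$-balance into a statement about lattice points in a dilate of this cell.

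The paper is organized as follows. Section~\ref{s:notation} fixes the notation and recalls what we need about natural codings. The construction is carried out in Section~\ref{s:cons}. Theorems~\ref{t:main} and~\ref{t:lower} are proved in Sections~\ref{s:proof} and~\ref{s:lower}, and Section~\ref{s:comments} contains comments and questions.

\section{Notation and basic definitions}\label{s:notation}

\subsection{Words and discrepancy vectors}
For $u\in\{1,\dots,d\}^{\N}$, the \emph{factors} of~$u$ are the words $u_{[m,n)}=u_m\cdots u_{n-1}$. The \emph{factor complexity} $p_u(n)$ is the number of factors of length~$n$. The \emph{shift generated by~$u$} is the set of sequences all of whose factors occur in~$u$, with the shift map acting on it. The \emph{Parikh vector} of a word~$v$ is $\bp(v)=(|v|_1,\dots,|v|_d)$.

Let $\be_1,\dots,\be_d$ be the canonical basis of~$\R^d$. For $\bx\in\R^d$, we write
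\[
s_j(\bx)=x_1+\dots+x_j\qquad(0\le j\le d),
\]
and we set $V=\{\bx\in\R^d:s_d(\bx)=0\}$ and $\Lambda=V\cap\Z^d$. Interiors are taken in~$V$. Suppose that points $\bx_n\in V$ satisfy $\bx_{n+1}=\bx_n+\balpha-\be_{u_n}$ for all~$n$. Then
\begin{align}
n\balpha-\bp(u_{[0,n)})&=\bx_n-\bx_0,\label{e:two}\\
\bp(u_{[m,m+\ell)})-\bp(u_{[n,n+\ell)})&=(\bx_m-\bx_{m+\ell})-(\bx_n-\bx_{n+\ell}).\label{e:four}
\end{align}
The vector in \eqref{e:four} belongs to~$\Lambda$.

\subsection{Toral translations and natural codings}
The vectors $\balpha-\be_i$ are congruent modulo~$\Lambda$, and $T_{\balpha}$ denotes the translation of $V/\Lambda$ by their common class. By Kronecker's theorem, it is minimal exactly when $\balpha$ is totally irrational. We only need the following special case of the definitions in \cite{BCCSY,BST}.

\begin{definition}
Let $P\subset V$ be a convex polytope whose translates by~$\Lambda$ cover~$V$ and have disjoint interiors. A \emph{natural partition} is a decomposition $P=P_1\cup\dots\cup P_d$ into convex polytopes, called atoms, with nonempty and pairwise disjoint interiors, such that $P_i+\balpha-\be_i\subset P$ for all~$i$. A sequence~$u$ is a \emph{natural coding} of~$T_{\balpha}$ for this partition if there are points $\bx_n\in\mathring P_{u_n}$ with $\bx_{n+1}=\bx_n+\balpha-\be_{u_n}$ for all~$n$.
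\end{definition}

The following known results are used only for the last sentence of Theorem~\ref{t:main}.

\begin{theorem}[{\cite[Lemma~5.12]{BST}, \cite[Proposition~4.2 and Theorem~4.3]{BCCSY}}]\label{t:known}
Let $\balpha$ be totally irrational and let $u$ be a natural coding of~$T_{\balpha}$ as above.
\begin{enumerate}[(a)]
\item The shift generated by~$u$ is minimal and uniquely ergodic, its spectrum is purely discrete, and $p_u(n)=O(n^{d-1})$.
\item Suppose that there are $d-1$ affine hyperplanes of~$V$ with linearly independent normal vectors, each of which cuts some ball centred on it into two open half-balls contained in different atoms. Then $p_u(n)\ge cn^{d-1}$ for some $c>0$ and all~$n$.
\end{enumerate}
\end{theorem}

\section{A construction of $2$-balanced sequences}\label{s:cons}

\subsection{Strategy}
Suppose that the points~$\bx_n$ stay in the interior of a convex set $P=-P$. By \eqref{e:four}, the sequence~$u$ is $2$-balanced as soon as every point of $\Lambda\cap4\mathring P$ has its coordinates in $[-2,2]$. This condition concerns lattice points only. It can hold even if $4P$ contains points with a coordinate close to~$4$, and this is where we gain over the triangle inequality.

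We take for~$P$ the Voronoi cell of~$\Lambda$ for a scalar product with two properties. First, the distances between $\be_1,\dots,\be_d$ form an ultrametric, which gives the condition on lattice points. Second, $\balpha$ is orthogonal to~$V$. Together with the first property, this allows the points~$\bx_n$ to stay in~$P$.

\subsection{A quadratic form adapted to the frequencies}
Let $\balpha$ be any frequency vector. After renaming the letters, we assume that $\alpha_1\le\dots\le\alpha_d$. Define weights by
\begin{equation}\label{e:w}
w_1=1,\qquad w_{j+1}=w_j\,\frac{s_j(\balpha)+\alpha_j}{s_j(\balpha)+\alpha_{j+1}}\qquad(1\le j<d),
\end{equation}
so that $w_1\ge\dots\ge w_d>0$. Let $Q$ be the symmetric matrix with entries
\[
Q_{ii}=2w_i,\qquad Q_{ik}=\min\{w_i,w_k\}\quad(i\ne k).
\]
It is positive definite because, with $w_{d+1}=0$,
\[
\|\bx\|_Q^2:=\bx^{\mathsf T}Q\bx=\sum_{j=1}^dw_jx_j^2+\sum_{j=1}^d(w_j-w_{j+1})\,s_j(\bx)^2.
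\]
For all $i,j,k$, not necessarily distinct, we have
\begin{equation}\label{e:ultra}
Q_{ij}\ge\min\{Q_{ik},Q_{jk}\}.
\end{equation}
Indeed, this is trivial if $k\in\{i,j\}$, and otherwise the right-hand side is $\min\{w_i,w_j,w_k\}$.

Let $\lambda_i(\bx)=w_i\,(s_i(\bx)+x_i)+\sum_{k>i}w_kx_k$ be the $i$-th coordinate of~$Q\bx$. Then
\begin{equation}\label{e:step}
\lambda_j(\bx)-\lambda_{j+1}(\bx)=w_j\,(s_j(\bx)+x_j)-w_{j+1}\,(s_j(\bx)+x_{j+1}).
\end{equation}
By \eqref{e:w}, this gives
\begin{equation}\label{e:orth}
\lambda_1(\balpha)=\dots=\lambda_d(\balpha).
\end{equation}
Summing \eqref{e:step}, we also get, for $i<k$,
\begin{equation}\label{e:path}
\lambda_i(\bx)-\lambda_k(\bx)=w_ix_i-w_kx_k+\sum_{j=i}^{k-1}(w_j-w_{j+1})\,s_j(\bx).
\end{equation}
Since $Q$ is invertible, \eqref{e:orth} shows that the common kernel of the forms $\lambda_i-\lambda_d$, $1\le i<d$, is the line~$\R\balpha$. These forms are therefore coordinates on~$V$.

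\subsection{The Voronoi cell}
Set
\begin{align*}
P&=\{\bx\in V: -w_i\le\lambda_i(\bx)-\lambda_k(\bx)\le w_i\ \text{for all } i<k\},\\
P^*&=\{\bx\in V: -w_i\le\lambda_i(\bx)-\lambda_k(\bx)<w_i\ \text{for all } i<k\}.
\end{align*}
Then $P$ is a convex polytope, $P=-P$, $\mathbf 0\in\mathring P\subset P^*$, and
\begin{equation}\label{e:diff}
P^*-P^*\subset2\mathring P.
\end{equation}
As $\|\be_i-\be_k\|_Q^2=2w_i$ for $i<k$, the inequalities defining~$P$ say that $\|\bx\|_Q\le\|\bx\pm(\be_i-\be_k)\|_Q$. Fix $\bxi\in V$ with $\lambda_1(\bxi)>\dots>\lambda_d(\bxi)$. If $\bx\in P^*$, then $\bx+\eps\bxi\in\mathring P$ for all small $\eps>0$. Conversely, if $\bx+\eps\bxi\in P$ for arbitrarily small $\eps>0$, then $\bx\in P^*$.

Part (b) of the next lemma is the source of $2$-balance.

\begin{lemma}\label{l:lattice}
\begin{enumerate}[(a)]
\item We have $\Lambda\cap2\mathring P=\{\mathbf 0\}$.
\item Every $\bz\in\Lambda\cap4\mathring P$ satisfies $\|\bz\|_\infty\le2$.
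\item If $\by\in V$ and $y_i>0$, then $\lambda_i(\by)>\lambda_k(\by)$ for some~$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bz\in\Lambda$ and suppose that $s_i(\bz)\ge1$. Since $s_d(\bz)=0$, there is a smallest $k>i$ with $s_k(\bz)\le0$. Then $z_k\le-1$ and $s_j(\bz)\ge1$ for $i\le j<k$. By \eqref{e:path},
\begin{equation}\label{e:right}
\lambda_i(\bz)-\lambda_k(\bz)\ge w_iz_i+w_k+(w_i-w_k)=(z_i+1)\,w_i.
\end{equation}

(a) Let $\bz\in\Lambda\setminus\{\mathbf 0\}$. Replacing $\bz$ by~$-\bz$ if necessary, we can assume that its first nonzero coordinate~$z_i$ is positive. Then $s_i(\bz)=z_i\ge1$, and \eqref{e:right} shows that $\bz\notin2\mathring P$.

(b) Let $\bz\in\Lambda$ with $\|\bz\|_\infty\ge3$. By symmetry, we can assume that $z_i\ge3$ for some~$i$. If $s_i(\bz)\ge1$, then \eqref{e:right} shows that $\bz\notin4\mathring P$. Otherwise $s_{i-1}(\bz)\le-3$. Since $s_0(\bz)=0$, there is a largest $k\in\{1,\dots,i-1\}$ with $s_{k-1}(\bz)\ge-2$. Then $z_k\le-1$ and $s_j(\bz)\le-3$ for $k\le j<i$. By \eqref{e:path},
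\[
\lambda_k(\bz)-\lambda_i(\bz)\le-w_k-3w_i-3(w_k-w_i)=-4w_k,
\]
and again $\bz\notin4\mathring P$.

(c) If $s_i(\by)>0$, take the smallest $k>i$ with $s_k(\by)\le0$. Then $y_k<0$ and $s_j(\by)>0$ for $i\le j<k$. Otherwise $s_{i-1}(\by)<0$, and we take the largest $k<i$ with $s_{k-1}(\by)\ge0$. Then $y_k<0$ and $s_j(\by)<0$ for $k\le j<i$. In both cases, \eqref{e:path} gives $\lambda_i(\by)>\lambda_k(\by)$.
\end{proof}

\begin{proposition}\label{p:domain}
The set~$P^*$ contains exactly one point of each class of $V/\Lambda$.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{e:diff} and Lemma~\ref{l:lattice}(a). Each class meets~$P$, since its points of minimal norm lie in~$P$. Let $\bx\in V$. As $P$ is bounded, there is a single $\bz\in\Lambda$ such that $\bx+\eps\bxi+\bz\in P$ for arbitrarily small $\eps>0$. Then $\bx+\bz\in P^*$.
\end{proof}

We call $\pi_i(\bx)=\lambda_i(\bx)-w_i$ the \emph{priority} of the letter~$i$ at~$\bx$. Adding a suitable multiple of~$\balpha$ to $Q^{-1}(w_1,\dots,w_d)^{\mathsf T}$, we obtain a vector~$\bmu$ with
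\begin{equation}\label{e:mu}
s_d(\bmu)=1,\qquad\pi_1(\bmu)=\dots=\pi_d(\bmu).
\end{equation}
It is the circumcentre of $\be_1,\dots,\be_d$, and it governs the size of~$P$.

\begin{proposition}\label{p:size}
Every $\bx\in P$ satisfies $|x_i|\le1-\mu_i\le1-2^{1-d}$ for all~$i$.
\end{proposition}

\begin{proof}
Let $\by=\bx+\bmu-\be_i\in V$. For $k\ne i$, we have
\begin{align*}
\lambda_i(\by)-\lambda_k(\by)&=\lambda_i(\bx)-\lambda_k(\bx)+(w_i-w_k)-(2w_i-\min\{w_i,w_k\})\\
&=\lambda_i(\bx)-\lambda_k(\bx)-\max\{w_i,w_k\}\le0.
\end{align*}
Lemma~\ref{l:lattice}(c) gives $y_i\le0$, that is, $x_i\le1-\mu_i$. The same holds for~$-\bx$.

Now put $r_j=\mu_{j+1}+\dots+\mu_d=1-s_j(\bmu)$. By \eqref{e:step} and \eqref{e:mu}, we have $w_j(r_j-\mu_j)=w_{j+1}r_{j+1}$ for $1\le j<d$. Hence
\[
\mu_j=r_j-\frac{w_{j+1}}{w_j}\,r_{j+1}=\mu_{j+1}+\Big(1-\frac{w_{j+1}}{w_j}\Big)r_{j+1}.
\]
If $\mu_d\le0$, the last expression gives $\mu_j\le0$ for all~$j$ by downward induction, which is impossible. So $\mu_d>0$, and the same induction gives $\mu_1\ge\dots\ge\mu_d>0$. The first expression then gives $\mu_j\le r_j$, that is, $r_{j-1}\le2r_j$. Therefore $1=r_0\le2^{d-1}r_{d-1}=2^{d-1}\mu_d$.
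\end{proof}

\subsection{The exchange of pieces}
Consider the convex polytopes
\[
P_i=\{\bx\in P:\pi_i(\bx)\ge\pi_k(\bx)\ \text{for all } k\}\qquad(1\le i\le d).
\]

\begin{definition}\label{d:seq}
For $\bx\in P^*$, let $i(\bx)$ be the smallest~$i$ such that $\bx\in P_i$, and set
\[
T(\bx)=\bx+\balpha-\be_{i(\bx)}.
\]
The \emph{Voronoi sequence} with frequency~$\balpha$ and starting point~$\bx$ is $u(\bx)=(i(T^n\bx))_{n\in\N}$.
\end{definition}

By \eqref{e:orth}, the letter $i(\bx)$ minimizes $\|\bx+\balpha-\be_i\|_Q$. The next proposition shows that $T$ can be iterated. It is related to the optimality of greedy algorithms for laminar convex functions (see \cite{Mur}), but we give a direct proof.

\begin{proposition}\label{p:exchange}
We have $P_i+\balpha-\be_i\subset P$ for all~$i$, and $T(P^*)\subset P^*$. The projection $P^*\to V/\Lambda$ is a bijection that conjugates $T$ to~$T_{\balpha}$.
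\end{proposition}

\begin{proof}
Since $\max\{w_j,w_k\}-w_j+w_k=2w_k-\min\{w_j,w_k\}$, a point $\bx\in V$ lies in~$P$ if and only if
\[
\pi_j(\bx)-\pi_k(\bx)\le Q_{kk}-Q_{jk}\quad\text{for all } j,k.
\]
Let $\bx\in P_i$ and $\by=\bx+\balpha-\be_i$. By \eqref{e:orth},
\[
\pi_j(\by)-\pi_k(\by)=\pi_j(\bx)-\pi_k(\bx)+Q_{ik}-Q_{ij}.
\]
If $Q_{ij}\ge Q_{ik}$, this is at most $\pi_j(\bx)-\pi_k(\bx)\le Q_{kk}-Q_{jk}$. Otherwise $Q_{ij}\ge Q_{jk}$ by \eqref{e:ultra}, and $\pi_j(\bx)\le\pi_i(\bx)$ gives
\[
\pi_j(\by)-\pi_k(\by)\le\pi_i(\bx)-\pi_k(\bx)+Q_{ik}-Q_{ij}\le Q_{kk}-Q_{ij}\le Q_{kk}-Q_{jk}.
\]
Thus $\by\in P$.

Now let $\bx\in P^*$. Adding $\eps\bxi$ breaks ties between priorities in favour of the smallest index, so
\begin{equation}\label{e:push}
\bx+\eps\bxi\in\mathring P_{i(\bx)}\quad\text{for all small }\eps>0.
\end{equation}
Therefore $T(\bx)+\eps\bxi\in P$ for all small $\eps>0$, and $T(\bx)\in P^*$. The last statement follows from Proposition~\ref{p:domain}.
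\end{proof}

\begin{remark}
The sequence $u(\mathbf 0)$ is computed on-line with $O(d)$ operations per letter. One starts from the vector $(w_1,\dots,w_d)$, and one repeatedly outputs the first index~$i$ of a smallest entry and adds the $i$-th row of~$Q$. For $\balpha=\frac1{15}(1,2,3,4,5)$, the weights are $\frac1{90}(90,60,50,45,42)$, and $u(\mathbf 0)$ is the repetition of the word $543254153452345$.
\end{remark}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We show that $u=u(\mathbf 0)$ has the required properties. The points $\bx_n=T^n(\mathbf 0)$ lie in~$P^*$ by Proposition~\ref{p:exchange}.

\subsection{Balance, discrepancy and periodicity}
Let $v,v'$ be factors of~$u$ of equal length. By \eqref{e:four} and \eqref{e:diff},
\[
\bp(v)-\bp(v')\in\Lambda\cap(2\mathring P-2\mathring P)=\Lambda\cap4\mathring P.
\]
Lemma~\ref{l:lattice}(b) shows that $u$ is $2$-balanced. By \eqref{e:two} and Proposition~\ref{p:size}, we have $\Delta_{\balpha}(u)\le1-2^{1-d}$, so $u$ has letter frequencies~$\balpha$. Thus $BT(d)\le2$, and equality holds for $d\ge3$ by the lower bound recalled in the introduction.

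Suppose that $\balpha$ is rational, with least common denominator~$N$. Then $T_{\balpha}^N$ is the identity, hence so is~$T^N$, and $u$ has period~$N$. Any period~$m$ satisfies $m\balpha\in\Z^d$, so $N$ is the least one.

\subsection{Natural coding and factor complexity}
Suppose that $\balpha$ is totally irrational. At the point $\bmu-\balpha\in V$, all priorities are equal. This point lies in~$\mathring P$, because $Q_{kk}>Q_{jk}$ for $j\ne k$. Since the functions $\pi_i-\pi_d$, $i<d$, are affine coordinates on~$V$, every ordering of the priorities, with or without ties, occurs arbitrarily close to it. In particular, each~$P_i$ has nonempty interior. By Propositions~\ref{p:domain} and~\ref{p:exchange}, the~$P_i$ form a natural partition. Moreover, for each $i<d$, there is a point of~$\mathring P$ at which $\pi_i=\pi_d$ and all other priorities are smaller. The hyperplanes $\{\pi_i=\pi_d\}$ therefore satisfy the assumption of Theorem~\ref{t:known}(b).

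For $\bx\in P^*$ outside a countable union of hyperplanes, the orbit of~$\bx$ avoids the boundaries of the atoms, so $u(\bx)$ is a natural coding and Theorem~\ref{t:known} applies to it. It remains to see that all the sequences $u(\bx)$, $\bx\in P^*$, have the same factors. Any factor of one of them is a prefix of some $u(\by)$, say of length~$n$. Applying \eqref{e:push} to $\by,\dots,T^{n-1}\by$, we see that, for small $\eps>0$, all points near $\by+\eps\bxi$ produce this prefix. By minimality of~$T_{\balpha}$ and Proposition~\ref{p:exchange}, every orbit of~$T$ visits this open set. This completes the proof of Theorem~\ref{t:main}. \qed

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

The upper bound is contained in Theorem~\ref{t:main}, and the last statement follows from $4d-12>2d-2$ for $d\ge6$. For the lower bound, we fix $d\ge5$ and $\eta>0$ with $D'_d<1-\eta/2$, and we prove that
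\begin{equation}\label{e:goal}
\eta\le\frac1{2d-6}\qquad\text{and}\qquad\eta\le2^{4-d}.
\end{equation}

\subsection{General strategy}
We use frequencies of very different sizes, so that each letter has its own time scale. Let $F_j$ be the total error of the $j$ rarest letters. On the scale of the letter $j+1$, this error is constant most of the time. Part of it is compensated by the letter $j+1$, and the rest is passed on to~$F_{j+1}$. We show that, from $j=4$ on, $2$-balance forces these two parts to be equal along suitable pairs of times. As a result, the oscillation of~$F_j$ approaches~$2$ at a geometric rate.

A \emph{parallelogram} in~$\Q^j$ is a quadruple $q=(x_1,x_2,x_3,x_4)$ of points of~$\Q^j$ with $x_1+x_2=x_3+x_4$. For a bounded function $g:\Q^j\to\R$, we set
\[
\square g(q)=g(x_1)+g(x_2)-g(x_3)-g(x_4),\qquad B(g)=\sup_q\square g(q),
\]
as well as $\osc g=\sup g-\inf g$ and $\partial_\tau g(x)=g(x+\tau)-g(x)$. Note that
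\[
\partial_\tau g(x)-\partial_\tau g(x')=\square g(x+\tau,x',x,x'+\tau).
\]
Since $g$ is bounded, $\inf\partial_\tau g\le0$ for every~$\tau$. It follows that $\osc g\le B(g)$.

\subsection{Separation of scales}
A function on~$\Q^i$ is also regarded as a function of the first $i$ coordinates on~$\Q^j$ for $j\ge i$.

\begin{lemma}\label{l:limit}
There exist bounded functions $f_j:\Q^j\to\R$, $1\le j\le d-1$, such that, with $F_j=f_1+\dots+f_j$,
\begin{enumerate}[(a)]
\item $f_j(t_1,\dots,t_j)-f_j(0)\in t_j+\Z$;
\item $B(g)\le2$ and $\osc g\le2-\eta$ for each $g\in\{f_1,\dots,f_{d-1},F_{d-1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ run through the factorials $k!$, $k\ge2$. Set $\alpha_j=K^{j-d}$ for $j<d$, and $\alpha_d=1-\sum_{j<d}\alpha_j$. Choose a $2$-balanced sequence~$u$, depending on~$K$, with $\Delta_{\balpha}(u)\le1-\eta/2$, and put $\delta_j(n)=n\alpha_j-|u_{[0,n)}|_j$. For $t\in\Q^{d-1}$, the number $\nu(t)=\sum_{i<d}t_iK^{d-i}$ is an integer when $K$ is large.

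Let $t^{(j)}$ be obtained from~$t$ by setting the coordinates after the $j$-th to zero. For fixed~$t$ and $j<d$, we have $\alpha_j|\nu(t)-\nu(t^{(j)})|=O(1/K)$. So the set of~$n$ for which the letter~$j$ occurs between the positions $n+\nu(t)$ and $n+\nu(t^{(j)})$ has upper density $O(1/K)$. As $\Q^{d-1}$ is countable, we can choose integers $n_K\ge K^d$ which, for each~$t$ and~$j$, avoid this set for all large~$K$. Along a subsequence, all the limits
\[
f_j(t)=\lim_K\delta_j(n_K+\nu(t))\qquad(t\in\Q^{d-1},\ 1\le j\le d)
\]
exist, and $f_j(t)=f_j(t^{(j)})$ for $j<d$. Property (a) holds because $\alpha_j\nu(t^{(j)})\in t_j+\Z$ for large~$K$. Property (b) follows from \eqref{e:four}, the additivity of~$\nu$, the discrepancy bound, and the identity $F_{d-1}=-f_d$.
\end{proof}

By (a), $F_j(x)-F_j(0)$ is congruent modulo~$1$ to the sum of the coordinates of~$x$. In particular, $\square F_j$ takes integer values. We say that a parallelogram~$q$ in~$\Q^j$ is \emph{tight} if $\square F_j(q)=2$, and that a point of~$\Q^j$ is \emph{rigid} if it is a vertex of a tight parallelogram.

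The points $(x,t)$, $t\in\Q$, are said to lie \emph{above} $x\in\Q^{j-1}$. For $g\in\{f_j,F_j\}$, we denote by $g^+(x)$ and $g^-(x)$ the supremum and the infimum of~$g$ above~$x$. Then
\begin{equation}\label{e:split}
F_{j-1}=F_j^+-f_j^+=F_j^--f_j^-.
\end{equation}

\begin{lemma}\label{l:env}
We have $B(F_j)\le2$ for $1\le j\le d-1$. For $2\le j\le d-1$, the following hold.
\begin{enumerate}[(a)]
\item $\osc F_j^+\le\osc F_j-1\le1-\eta$ and $\osc f_j^+\le1-\eta$.
\item $\osc F_{j-1}\le\osc F_j-\eta$.
\item If $q$ is a tight parallelogram in~$\Q^{j-1}$, then $\square F_j^+(q)=1$, and $F_j^+-F_j^-=1$ at the vertices of~$q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in\{f_j,F_j\}$. The values of~$g$ above any point are dense modulo~$1$, so $g^+-g^-\ge1$. This gives $\osc g^+\le\osc g-1$. Now (b) follows from \eqref{e:split}, and (a) follows from (b) and Lemma~\ref{l:limit}.

Let $q=(x_1,\dots,x_4)$ be a parallelogram in~$\Q^{j-1}$. Any three vertices of a parallelogram above~$q$ can be chosen freely. Choosing those above $x_1,x_2,x_3$, or those above $x_1,x_3,x_4$, so as to approach the extreme values of~$g$, we get
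\begin{equation}\label{e:free}
\square g^+(q)+(g^+-g^-)(x_3)\le B(g),\qquad\square g^-(q)+(g^+-g^-)(x_1)\le B(g).
\end{equation}
Hence $B(g^\pm)\le B(g)-1$. By \eqref{e:split}, we obtain $B(F_{j-1})\le B(F_j)$, so that $B(F_j)\le2$ for all~$j$, and $B(F_j^\pm),B(f_j^\pm)\le1$. If $q$ is tight, then \eqref{e:split} forces $\square F_j^\pm(q)=1$. Then \eqref{e:free} gives $F_j^+-F_j^-=1$ at $x_1$ and~$x_3$, and by symmetry at $x_2$ and~$x_4$.
\end{proof}

\subsection{Rigidity}
In this subsection, we fix $j$ with $3\le j\le d-2$, and we write $F=F_j$ and $H=F_{j+1}^+$. Both are functions on~$\Q^j$, and $\square H=1$ on tight parallelograms by Lemma~\ref{l:env}(c).

If $y$ lies above a rigid point $x\in\Q^{j-1}$, its \emph{height} is $\psi(y)=F(y)-F^-(x)\in[0,1]$. We call $y$ \emph{inner} if $0<\psi(y)<1$. Since $\psi(x,t)-t$ is constant modulo~$1$, the heights of the inner points above~$x$ form the intersection of $(0,1)$ with a coset of~$\Q$.

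Let $q$ be a parallelogram in~$\Q^{j-1}$ with rigid vertices and with $\theta=\square F^+(q)>0$; recall that $\theta\le1$. On a parallelogram $(y_1,\dots,y_4)$ above~$q$, with heights $\psi_1,\dots,\psi_4$, we have $\square F=\theta+\psi_1+\psi_2-\psi_3-\psi_4$. This is an integer not exceeding~$2$. So if $y_1,y_2,y_3$ are inner and
\begin{equation}\label{e:lift}
\psi_1+\psi_2-\psi_3>2-\theta,
\end{equation}
then $(y_1,\dots,y_4)$ is tight and $y_4$ is inner.

\begin{lemma}\label{l:affine}
Let $x\in\Q^{j-1}$ be rigid. Then the inner points above~$x$ are rigid, and there are $a(x)\in(0,1)$ and $b(x)\in\R$ such that $H=a(x)F+b(x)$ on these points. If $q$ has rigid vertices and $\square F^+(q)>0$, then $a$ takes a single value on these vertices, and $2a+\square b(q)=1$.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_4)$ be tight, so that $\theta=1$. Let $y_1,y_3$ be inner points above $x_1,x_3$ with $\psi(y_3)<\psi(y_1)$. By \eqref{e:lift}, they can be completed to a tight parallelogram. Hence they are rigid, and $H(y_1)-H(y_3)=1-H(y_2)+H(y_4)$. The points $y_2,y_4$ can be chosen to depend only on $y_1-y_3$, since this difference determines $\psi(y_1)-\psi(y_3)\in(0,1)$. Write $y+r$ for the point obtained by adding $r\in\Q$ to the last coordinate of~$y$. We obtain
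\[
H(y_1+r)-H(y_1)=H(y_3+r)-H(y_3)\quad\text{if } r=1\text{ or }0<r<1-\psi(y_1).
\]
For a given~$r$, any two choices of~$y_1$ can be paired with the same~$y_3$, and conversely. So neither side depends on the point chosen. For $r=1$, both sides vanish because $H$ is bounded. Thus, on the inner points above $x_1$ or~$x_3$, the function~$H$ depends only on the height, and its increment over each rational step is constant. It is therefore affine in the height. By symmetry, the same holds above $x_2$ and~$x_4$.

Since $H-F=f_{j+1}^+$, Lemma~\ref{l:env}(a) gives $|a(x)|<1$ and $|a(x)-1|<1$, so $a(x)\in(0,1)$. For the last statement, let $\psi_1,\psi_2,\psi_3$ vary independently subject to \eqref{e:lift}. We have $\square F=2$ and $\square H=1$ throughout. This forces the four slopes to be equal, and then $2a+\square b(q)=1$.
\end{proof}

We call a real number~$\rho$ \emph{$k$-critical} if there are $\tau,x_1,x_2,x_3\in\Q^{k-1}$ such that the six points $x_i$, $x_i+\tau$ are rigid and
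\[
\rho=\partial_\tau F_k^+(x_1)>\partial_\tau F_k^+(x_2)>\partial_\tau F_k^+(x_3)=\rho-1.
\]
Reversing~$\tau$ shows that $1-\rho$ is then $k$-critical too.

\begin{lemma}\label{l:half}
\begin{enumerate}[(a)]
\item If $\Q^{j-1}$ contains a tight parallelogram, then there is a $(j+1)$-critical number.
\item If $\rho$ is $j$-critical, then $R/2$ is $(j+1)$-critical for every rational $R\in(\rho,\rho+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, we have rigid points $x_1$, $x_1+\tau$, $x_3$, $x_3+\tau$ and a number~$\rho$ with $\partial_\tau F^+(x_1)=\rho$ and $\partial_\tau F^+(x_3)=\rho-1$. By Lemma~\ref{l:affine}, these points have a common slope $a\in(0,1)$. Put $\beta=\partial_\tau b(x_1)$.

Let $R\in(\rho,\rho+1)$ be rational, and let $\sigma\in\Q^j$ be any point above~$\tau$ whose coordinate sum is congruent to~$R$ modulo~$1$. Then $\partial_\sigma F$ takes its values in $R+\Z$. For $y$ above~$x_1$, we have $\partial_\sigma F(y)=\rho+\psi(y+\sigma)-\psi(y)$. This equals $R$ if $0<\psi(y)<\rho+1-R$, and it equals $R-1$ if $\rho+1-R<\psi(y)<1$. In both situations, $y+\sigma$ is inner. Above~$x_3$, we find in the same way the values $R-1$ and $R-2$. We can thus choose $y_1,y_2$ above~$x_1$ and $y_3$ above~$x_3$ such that the six points $y_i$, $y_i+\sigma$ are inner, hence rigid, and
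\[
\partial_\sigma F(y_1)=R,\qquad\partial_\sigma F(y_2)=R-1,\qquad\partial_\sigma F(y_3)=R-2.
\]
The parallelogram $(y_1+\sigma,y_3,y_1,y_3+\sigma)$ is tight. Therefore $\partial_\sigma H$ takes at $y_1,y_2,y_3$ the values
\[
aR+\beta\;>\;aR+\beta-a\;>\;aR+\beta-1.
\]
So $aR+\beta$ is $(j+1)$-critical, which proves (a).

For (b), it remains to show that $a=\frac12$ and $\beta=0$. We now also have the point~$x_2$ from the definition, and Lemma~\ref{l:affine} gives
\[
2a+\partial_\tau b(x_i)-\partial_\tau b(x_k)=1\quad\text{for }(i,k)=(1,2),\ (2,3),\ (1,3).
\]
Subtracting the third relation from the sum of the first two, we get $a=\frac12$.

Put $U=H-F/2$. This function is bounded, and $\square U=0$ on tight parallelograms. Let $x\in\Q^{j-1}$ be arbitrary, let $y$ lie above~$x$, and let $y'$ lie above $x+\tau$. We claim that
\begin{equation}\label{e:jump}
F(y')-F(y)\notin[\rho-1,\rho]\cup(\rho+\Z)\quad\Longrightarrow\quad U(y')-U(y)=\beta.
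\end{equation}
Indeed, take $\sigma=y'-y$, let $R\in(\rho,\rho+1)$ be congruent to $F(y')-F(y)$ modulo~$1$, and choose $y_1,y_3$ as above. Then $\partial_\sigma U(y_1)=\partial_\sigma U(y_3)=\beta$. Since $B(F)\le2$, the value $\partial_\sigma F(y)$ is one of $R$, $R-1$, $R-2$, and $R-1$ is excluded by assumption. So $y,y'$ form a tight parallelogram with $y_3,y_3+\sigma$ or with $y_1,y_1+\sigma$. This proves \eqref{e:jump}.

Finally, we construct an infinite path all of whose steps satisfy \eqref{e:jump}. For $y$ above~$x$, set $J(y)=[F(y)+\rho-1,F(y)+\rho]$. Call $y$ \emph{blocked} if the $t\in\Q$ with $F(x+\tau,t)\notin J(y)$ lie in finitely many classes modulo~$1$. If $y$ and~$\tilde y$ are blocked and lie above the same point, then $J(y)\cap J(\tilde y)$ contains a set that is dense modulo~$1$, which forces $F(y)=F(\tilde y)$. The last coordinates of the blocked points above any given point thus lie in at most one class modulo~$1$. Consequently, for each unblocked~$y$ above~$x$, there is an unblocked~$y'$ above $x+\tau$ to which \eqref{e:jump} applies. Iterating, we obtain an infinite path along which $U$ changes by~$\beta$ at each step. Since $U$ is bounded, $\beta=0$.
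\end{proof}

\subsection{End of the proof of Theorem~\ref{t:lower}}
The values of~$F_1$ are dense modulo~$1$, so $\osc F_1\ge1$. By Lemma~\ref{l:env}(b), we get $B(F_2)\ge\osc F_2>1$. As $\square F_2$ takes integer values, there is a tight parallelogram~$q$ in~$\Q^2$. Then $\square F_3^+(q)=1$, which implies $\osc F_3^+\ge\frac12$ and $\osc F_3\ge\frac32$. Using Lemma~\ref{l:env}(b) again, we find
\[
2-\eta\ge\osc F_{d-1}\ge\tfrac32+(d-4)\,\eta.
\]
This is the first inequality in \eqref{e:goal}.

For $4\le j\le d-1$, let $\rho_j$ be the supremum of the $j$-critical numbers. Lemma~\ref{l:half}(a), applied with $j=3$, provides a $4$-critical number~$\rho$. Since $1-\rho$ is also $4$-critical, $\rho_4\ge\frac12$. Lemma~\ref{l:half}(b) gives $\rho_{j+1}\ge(1+\rho_j)/2$ for $4\le j\le d-2$. Therefore
\[
1-2^{4-d}\le\rho_{d-1}\le\osc F_{d-1}^+\le1-\eta,
\]
which is the second inequality in \eqref{e:goal}. \qed

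\section{Additional comments}\label{s:comments}

Since the balance in Theorem~\ref{t:main} does not depend on~$d$, every positive probability vector $(\alpha_i)_{i\ge1}$ on a countable alphabet is also realized by a $2$-balanced sequence. To see this, compactify the alphabet by a letter~$\infty$. Let $Y$ be the set of sequences in which each finite letter~$i$ is $2$-balanced and satisfies $\big||v|_i-\alpha_i|v|\big|\le2$ for all factors~$v$. This set is compact and shift-invariant. It is nonempty, as one sees by merging all letters $i\ge d$, applying Theorem~\ref{t:main} and letting $d\to\infty$. An invariant probability measure on~$Y$ gives mass~$\alpha_i$ to each finite letter~$i$, so almost every sequence of~$Y$ avoids the letter~$\infty$.

Theorem~\ref{t:lower} determines $1-D'_d$ only up to a factor~$4$. For $d=2$ and $d=3$, we have $1-2^{1-d}=D_d$, so the Voronoi sequence $u(\mathbf 0)$ is fairly distributed and $D'_d=D_d$. We leave the following questions open.
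\begin{itemize}
\item What is the exact value of~$D'_d$ for $d\ge4$? In particular, is $D'_5=D_5$?
\item What is the least possible growth of the factor complexity of a $2$-balanced sequence with a given totally irrational frequency vector?
\end{itemize}

\end{document}
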